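\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\per{\operatorname{per}}
\def\sgn{\operatorname{sgn}}
\def\pmat{\operatorname{pm}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\M{\mathcal M}

\begin{document}

\title{A dichotomy for permanents of semialgebraic sign patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K(x,y)$ be an integer-valued semialgebraic function of $x\in\R^d$ and $y\in\R^e$, such as the sign of a polynomial. We determine when the permanents of the matrices $[K(x_i,y_j)]$, at points in general position, can be computed efficiently. They can be computed in polynomial time if, after a finite coloring of the points, $K$ is decided by a single comparison $\alpha(x)>\beta(y)$. In every other case they are $\#\mathrm P$-hard under nonuniform reductions. For example, the permanent of
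$$\left[\sgn\left(x_i^2-2x_iy_j\cos\theta+y_j^2-1\right)\right]_{1\le i,j\le n}\qquad(0<\theta<\pi)$$
is easy when $\theta/\pi$ is rational and hard when it is not.

The proof combines Schur complements modulo primes, a calculus of differential operators, and the geometry of the hypersurface across which $K$ jumps.
\end{abstract}

\maketitle

\section{Introduction}

The permanent of an $n\times n$ matrix $M=[m_{i,j}]$ is
$$\per(M)=\sum_{\pi\in\mathfrak S_n}\prod_{i=1}^n m_{i,\pi(i)}.$$
Valiant \cite{Val} proved that computing it is $\#\mathrm P$-hard, even for $(0,1)$-matrices. Some structured matrices nevertheless have explicit permanents. Fu, Lin and Sun \cite{FLS} established, among other identities,
\begin{gather*}
\per\left[\left\lfloor\frac{2j-k}n\right\rfloor\right]_{1\le j,k\le n}=2(2^{n+1}-1)B_{n+1},\\
\per\left[\sgn\left(\sin\pi\frac{j+2k}{n+1}\right)\right]_{1\le j,k\le n}=(-1)^nE_n,
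\end{gather*}
where $B_n$ and $E_n$ are the Bernoulli and Euler numbers. They asked what happens for the floor or the sign of other elementary functions.

All their matrices have the form $[K(x_i,y_j)]$, where $K$ takes finitely many values. This suggests a general question: for which $K$ is there an efficient evaluation that works at arbitrary points?

Write $\chi(\cdot)$ for the indicator of a statement. The function $\chi(x>y)$ gives Ferrers boards, whose permanents have a classical product formula. The function $\chi(0<x-y<1)$ gives skew Ferrers boards, also known as monotone graphs. Their complexity was left open by Okamoto, Uehara and Uno \cite{OUU} and by Dyer, Jerrum and M\"uller \cite{DJM}. Liu and Meng \cite{LM} recently proved that this problem is $\#\mathrm P$-complete, and did the same for several related graph classes. Their theorem is the closest earlier work. Thilikos and Wiederrecht \cite{TW} obtained a complete classification for minor-closed classes of graphs, but proper classes of that kind are sparse, whereas ours are dense.

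We answer the question for every semialgebraic $K$, in any number of variables.

\begin{Def}
A \emph{kernel} is a semialgebraic function $K:U\times V\to\Z$, where $U\subseteq\R^d$ and $V\subseteq\R^e$ are nonempty open semialgebraic sets. It necessarily takes finitely many values. Let $\M(K)$ be the class of matrices $[K(x_i,y_j)]$, square or not, such that $K$ is constant near each pair $(x_i,y_j)$. The points may repeat.

We call $K$ a \emph{staircase kernel} if there are semialgebraic functions $\alpha:U\to\R$ and $\beta:V\to\R$, and finite semialgebraic colorings of $U$ and $V$, such that for almost all $(x,y)$ the value $K(x,y)$ is determined by the colors of $x$ and $y$ and by $\sgn(\alpha(x)-\beta(y))$.
\end{Def}

A kernel is locally constant almost everywhere. Hence $M\in\M(K)$ if and only if the configurations of points that produce $M$ form a set of positive measure. In particular, $\M(K)$ does not depend on the values of $K$ on a null set.

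By \emph{the permanent on a class $\M$} we mean the problem of computing $\per(M)$ when given only a square matrix $M\in\M$.

\begin{theorem}\label{main}
Let $K$ be a kernel.
\begin{enumerate}[\rm(i)]
\item If $K$ is a staircase kernel, the permanent on $\M(K)$ can be computed in polynomial time.
\item Otherwise, the permanent on $\M(K)$ is $\#\mathrm P$-hard under nonuniform polynomial-time Turing reductions. Moreover, let $p$ be an odd prime that divides no nonzero difference of two values of $K$. Then the permanent modulo $p$ of arbitrary $(0,1)$-matrices reduces, in the same sense, to the permanent modulo $p$ on $\M(K)$.
\end{enumerate}
\end{theorem}

A \emph{nonuniform} reduction may read an advice string of polynomial length that depends only on $K$ and the input size. This is natural here, since $K$ may involve arbitrary real constants. In case (ii), a polynomial-time algorithm would give polynomial-size circuits for all of $\#\mathrm P$, and so would collapse the polynomial hierarchy \cite{KL}. For the sign of a polynomial every odd prime is allowed in (ii). The prime $2$ is always easy, because the permanent and the determinant agree modulo $2$.

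In two variables the criterion becomes a closing condition. The \emph{orbit} of a point on a real plane curve is the set of points reachable from it by horizontal and vertical moves between points of the curve.

\begin{corollary}\label{curve}
Let $g\in\R[x,y]$ be square-free, with every irreducible factor involving both variables. If there is an $N$ such that all but finitely many real points of $g=0$ have orbits of size at most $N$, then the permanent on $\M(\sgn g)$ can be computed in polynomial time. Otherwise it is hard in the sense of Theorem~{\rm\ref{main}(ii)}.
\end{corollary}

\begin{example}
Let $0<\theta<\pi$. The ellipse $x^2-2xy\cos\theta+y^2=1$ is parametrized by $(\cos\varphi,\cos(\varphi-\theta))/\sin\theta$. The two moves are $\varphi\mapsto-\varphi$ and $\varphi\mapsto2\theta-\varphi$, so the orbits are finite exactly when $\theta/\pi$ is rational. Thus $\sgn(x^2+xy+y^2-1)$ is easy, while $\sgn(2x^2+xy+2y^2-1)$ is hard.

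The function $\sgn(\cos(x-y)-\cos\theta)$ is a kernel in the variables $\tan(x/2)$ and $\tan(y/2)$, and the same criterion on $\theta$ holds for it. The cosine matrices of \cite{FLS} correspond to $\theta=\pi/2$.
\end{example}

The condition in Corollary~\ref{curve} resembles the one in Poncelet's porism, and the finiteness of the group of a walk in the quarter plane \cite{BM}.

Part (i) of Theorem~\ref{main} follows from known methods and is proved in Section~\ref{easy}. In Section~\ref{hard} we show that any class containing certain patterns, called ladders, has a hard permanent. Section~\ref{geom} shows that every kernel is either a staircase kernel or contains arbitrarily long ladders. The last section collects some extensions and open problems.

\section{Staircase matrices and the proof of Theorem~\ref{main}(i)}\label{easy}

Call a matrix an \emph{$r$-staircase} if each row and column can be given one of $r$ colors and a real \emph{time}, so that every entry is determined by the two colors and the sign of the difference of the two times. These are close relatives of Petkov\v sek's letter graphs \cite{Pet}.

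\begin{example}
Suppose that $f$ is constant between consecutive multiples of $1/q$. Give a point $x$ the color $\lfloor qx\rfloor$ and the time $qx-\lfloor qx\rfloor$. For points in a fixed bounded interval, $[f(x_i-y_j)]$ is then an $r$-staircase with $r$ fixed. The floor, sine, cosine and tangent matrices evaluated in \cite{FLS} all arise in this way.
\end{example}

Let $E$ be the set of rows and columns of a matrix $M$. For $S\subseteq E$, let $\rho(S)$ be the sum of the ranks of two blocks: rows in $S$ against columns outside $S$, and rows outside $S$ against columns in $S$. This is the connectivity function of the matroid represented by $[I\mid M]$. So it is symmetric and submodular, vanishes on $\emptyset$, and is at most $1$ on singletons.

A \emph{branch decomposition} is a tree of maximum degree at most three with leaf set $E$. Each edge splits $E$ into a set $S$ and its complement, and the \emph{width} is the largest resulting $\rho(S)$.

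\begin{lemma}[Oum and Seymour \cite{OS}]\label{OS}
Fix $w$. Suppose that an integer-valued function $\rho$ has the four properties just listed and can be evaluated in polynomial time. If there is a branch decomposition of width at most $w$, then one of width at most $3w+1$ can be found in polynomial time.
\end{lemma}

The next proof is the usual dynamic program for bounded clique-width; compare \cite{MRAG}.

\begin{proposition}\label{dp}
Fix $r$ and a finite set $F\subset\Z$. The permanent of an $r$-staircase with entries in $F$ can be computed in polynomial time, even if the colors and times are not given.
\end{proposition}

\begin{proof}
List $E$ by increasing time, and let $S$ be an initial segment whose last time is $\tau$. A row of either block is determined by its color and by whether its time equals $\tau$. Hence $\rho(S)\le4r$, and the list gives a decomposition of width at most $4r$. By Lemma~\ref{OS} we can find one of width at most $k=12r+1$. Root it, and consider the sets $S$ of leaves of its subtrees.

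Two rows in $S$ have the same \emph{type} if they agree on all columns outside $S$. Define types of columns likewise. There are at most $2|F|^k$ types. For every choice of the number of unmatched elements of each type, store the total weight of the corresponding partial matchings of rows to columns inside $S$. This table has polynomial size.

Suppose that $S$ has children $S_1$ and $S_2$. An entry joining $S_1$ to $S_2$ depends only on the two types, and types in $S_1$ or $S_2$ determine types in $S$. So the table for $S$ is obtained by choosing how many new pairs to form for each pair of types. There are polynomially many such choices, and each is counted by a product of multinomial coefficients and factorials. The table for $E$ contains $\per(M)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}(i)}]
A matrix in $\M(K)$ is produced by a set of configurations of positive measure. In almost every configuration, all pairs obey the staircase description of $K$. So the matrix is an $r$-staircase with $r$ depending only on $K$, and Proposition~\ref{dp} applies.
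\end{proof}

\section{Ladders and their permanents}\label{hard}

\begin{Def}
A class $\M$ of matrices \emph{contains an $L$-ladder} if there are integers $C_{a,b}$ and $c_{a,b}$, for $1\le a\le L$ and $0\le b\le L$, with the following properties.
\begin{enumerate}[(1)]
\item We have $c_{a,b}\ne0$ if and only if $b\in\{a-1,a\}$.
\item For all finite lists of row labels $(a_i,s_i)$ and column labels $(b_j,t_j)$, with times $s_i,t_j\in(0,1)$ and $s_i\neq t_j$, the class $\M$ contains
\begin{equation}\label{ladder}
\big[\,C_{a_i,b_j}+c_{a_i,b_j}\,\chi(s_i<t_j)\,\big]_{i,j}.
\end{equation}
\end{enumerate}
\end{Def}

Thus a ladder is a path of Ferrers blocks added to an arbitrary block-constant matrix. Paths of Ferrers blocks are a standard source of unbounded clique-width \cite{Loz}.

\begin{example}\label{band}
For $K=\chi(0<x-y<1)$, take $x=a+s$ and $y=b+t$. This gives a ladder with $C_{a,a}=1$, $c_{a,a}=-1$ and $c_{a,a-1}=1$, all other values being zero.
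\end{example}

\begin{theorem}\label{ladderhard}
Let $\M$ be a class of matrices with entries in a finite set $F\subset\Z$, and suppose that $\M$ contains an $L$-ladder for every $L$. Then the conclusions of Theorem~{\rm\ref{main}(ii)} hold for $\M$, with $F$ in place of the set of values of $K$. The only advice needed is the pair of arrays $C,c$ of a ladder of polynomial length.
\end{theorem}

For Example~\ref{band}, the $\#\mathrm P$-hardness is the theorem of Liu and Meng \cite{LM}. We give a self-contained proof of the general statement. It first removes the array $C$, about which nothing is known, and then encodes an arbitrary graph in what remains.

\subsection{Schur complements modulo a prime}

Row operations on permanents with repeated rows have been used by Glynn \cite{Gly}, Kogan \cite{Kog}, Crump, DeVos and Yeats \cite{CDY}, and Knezevic, Cohen and Domanskaya \cite{KCD}. We need the following form of their idea.

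\begin{lemma}\label{pivot}
Let $M=\left[\begin{smallmatrix}A&B\\B'&D\end{smallmatrix}\right]$ be a square matrix over $\F_p$, with $A$ invertible of order $r$. Form $\widehat M$ by replacing each of the first $r$ rows and each of the first $r$ columns by $p-1$ copies. Then
$$\per(\widehat M)=(-1)^r\per(D-B'A^{-1}B).$$
\end{lemma}

\begin{proof}
A permanent with $p$ equal rows is a multiple of $p!$, so it vanishes in $\F_p$. Therefore, if a row occurs $p-1$ times, adding a multiple of it to any further row preserves the permanent. Multiplying all $p-1$ copies by $\lambda\ne0$ also preserves it, since $\lambda^{p-1}=1$.

We may thus apply Gaussian elimination to $M$, treating all copies of a row alike, until $A$ is the identity and $B'=0$. This replaces $D$ by $D-B'A^{-1}B$. Now $\widehat M$ is block triangular. Its diagonal blocks are this matrix and $r$ all-ones matrices of order $p-1$, each with permanent $(p-1)!=-1$.
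\end{proof}

\subsection{Words in differential operators}

Consider polynomials in $u_0,\ldots,u_L$. Let $X_a$ be multiplication by $u_a-u_{a-1}$, and let $D_b=\partial/\partial u_b$. Put $\varepsilon_{a,b}=D_b(u_a-u_{a-1})$, which is nonzero exactly when $b\in\{a-1,a\}$.

Take a word $w$ with $n$ letters $X_{a_i}$ and $n$ letters $D_{b_j}$. Apply the letters one after another to the constant $1$, at times $s_i$ and $t_j$ respectively. By the product rule, each derivative must act on a different one of the linear factors introduced before it. Hence
\begin{equation}\label{wick}
w(1)=\per\big[\,\varepsilon_{a_i,b_j}\,\chi(s_i<t_j)\,\big]_{1\le i,j\le n}.
\end{equation}

Fix an odd prime $p$ and work over $\F_p$. Let $u,v$ be two consecutive variables, in either order. For $0\le N\le p-1$ define
$$T_N^{u,v}=\frac1{N!}\,\partial_u^N\,(u-v)^N,$$
where the multiplication is performed first. Up to a nonzero scalar, this is a word with $N$ letters of each kind. It is linear over the other variables, and it multiplies $(u-v)^kv^l$ by $\binom{N+k}k$. For $k=0,1,2$ these multipliers are
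\begin{equation}\label{mult}
1,\qquad N+1,\qquad (N+1)(N+2)/2.
\end{equation}

\begin{lemma}\label{gates}
\begin{enumerate}[\rm(1)]
\item On polynomials of degree at most $2$ in $u$, the operator $T_{p-1}^{u,v}$ substitutes $v$ for $u$.
\item On polynomials of degree at most $1$ in each of $u$ and $v$, the operator
$$T_{p-2}^{u,v}\;T_1^{v,u}\;T_{(p-1)/2}^{u,v}$$
interchanges $u$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N=p-1$ the multipliers \eqref{mult} are $1,0,0$, which proves (1).

For (2), the factors in order of application have multipliers $(1,\frac12,\frac38)$, $(1,2,3)$ and $(1,-1,0)$. Put $\delta=u-v$. The first and third factors act diagonally on the monomials $\delta^kv^l$, and the second on the monomials $\delta^ku^l$. All three fix $1$, and
\begin{align*}
u&\mapsto v+\tfrac12\delta=u-\tfrac12\delta\mapsto u-\delta=v\mapsto v,\\
v&\mapsto v=u-\delta\mapsto u-2\delta=v-\delta\mapsto v+\delta=u,\\
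uv&\mapsto v^2+\tfrac12v\delta=u^2-\tfrac32u\delta+\tfrac12\delta^2\\
&\mapsto u^2-3u\delta+\tfrac32\delta^2=v^2-v\delta-\tfrac12\delta^2\mapsto v^2+v\delta=uv.\qedhere
\end{align*}
\end{proof}

Write $\pmat(G)$ for the number of perfect matchings of a graph $G$.

\begin{lemma}\label{word}
Let $G$ be a bipartite graph with parts of equal size, $m$ edges, and all degrees in $\{1,2,3\}$. Put $L=2m-1$. In time polynomial in $m$ and $p$ one can construct a word $w$ of length $O(pm^2)$, with equally many letters of each kind, and a scalar $\kappa\in\F_p^\times$, such that $w(1)=\kappa\,\pmat(G)$ in $\F_p$.
\end{lemma}

\begin{proof}
Apply $X_1,X_3,\ldots,X_{2m-1}$ to obtain
$$\prod_{j=1}^m(u_{2j-1}-u_{2j-2}).$$
Attach $u_{2j-1}$ to the left endpoint of the $j$th edge and $u_{2j-2}$ to its right endpoint. The polynomial has degree at most $1$ in every variable. By Lemma~\ref{gates}(2), at most $\binom{2m}2$ interchanges make the variables attached to each vertex consecutive.

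Each vertex has at most three variables, so Lemma~\ref{gates}(1) lets us merge them from left to right into a single variable. Call it $z_x$ for the vertex $x$. Up to a known nonzero scalar, we now have the graph polynomial of Alon and Tarsi \cite{AT},
$$\prod_{xy\in E(G)}(z_x-z_y),$$
where $x$ denotes the left endpoint and $y$ the right one.

Differentiate once in $z_x$ for every left vertex $x$, and $\deg(y)-1$ times in $z_y$ for every right vertex $y$. These $m$ derivatives extract the coefficient of $\prod_xz_x\prod_yz_y^{\deg(y)-1}$ and multiply it by $\prod_y(\deg(y)-1)!$, which is a power of $2$.

A term of the product contributes to this coefficient exactly when the edges from which a left variable is chosen form a perfect matching. All such terms have the same sign, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{ladderhard}}

Regard a $(0,1)$-matrix as a bipartite graph $G$. We may assume that it has no isolated vertex. Replace any vertex of degree at least four by a path on three vertices, giving two of its edges to one end and the rest to the other end. This preserves bipartiteness and the number of perfect matchings. Repeating it brings all degrees down to at most three, and increases the number $m$ of edges by only a constant factor.

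Let $p$ be an odd prime dividing no nonzero difference of elements of $F$. Take $w$ from Lemma~\ref{word}, and take a ladder $C,c$ with $L=2m-1$. Each nonzero $c_{a,b}$ is a difference of elements of $F$, so it is invertible modulo $p$. The pairs $(a,b)$ with $c_{a,b}\ne0$ are the edges of a path. Proceeding along it, we find $\lambda_a,\mu_b\in\F_p^\times$ with
\begin{equation}\label{scale}
c_{a,b}=\lambda_a\,\varepsilon_{a,b}\,\mu_b\quad\text{in }\F_p.
\end{equation}

Let $r$ be the rank of $C$ over $\F_p$, and choose an invertible $r\times r$ submatrix $C_{I,J}$. Then
\begin{equation}\label{rank}
C_{a,b}=C_{a,J}\,C_{I,J}^{-1}\,C_{I,b}\quad\text{in }\F_p\text{ for all }a,b.
\end{equation}
Form a matrix $\widehat M\in\M$ as in \eqref{ladder} from the following labels:
\begin{itemize}
\item the labels $(a_i,s_i)$ and $(b_j,t_j)$ of the letters of $w$;
\item for each $a\in I$, $p-1$ equal rows with index $a$ and a time later than every column;
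\item for each $b\in J$, $p-1$ equal columns with index $b$ and a time earlier than every row.
\end{itemize}
In the added rows and columns the term $\chi(s<t)$ vanishes, so their entries are the constants $C_{a,b}$. By Lemma~\ref{pivot} and \eqref{rank}, and then by \eqref{scale} and \eqref{wick}, we have in $\F_p$
\begin{align*}
\per(\widehat M)&=(-1)^r\per\big[c_{a_i,b_j}\,\chi(s_i<t_j)\big]\\
&=(-1)^r\prod_i\lambda_{a_i}\prod_j\mu_{b_j}\cdot\kappa\,\pmat(G).
\end{align*}
Thus one permanent of order $O(pm^2)$ on $\M$, taken modulo $p$, determines $\pmat(G)$ modulo $p$.

Only finitely many primes are excluded, so the first $m$ admissible primes are polynomially bounded. Their product exceeds $2^m\ge\pmat(G)$, and the Chinese remainder theorem recovers $\pmat(G)$. A ladder contains all shorter ladders, so a single one serves as advice for all inputs of a given size. Valiant's theorem \cite{Val} completes the proof.\qed

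\section{Proofs of Theorem~\ref{main}(ii) and Corollary~\ref{curve}}\label{geom}

By Theorem~\ref{ladderhard}, it remains to establish the following unconditional statement.

\begin{theorem}\label{structure}
If $K$ is not a staircase kernel, then $\M(K)$ contains an $L$-ladder for every $L$.
\end{theorem}

We use standard facts from real algebraic geometry \cite{BCR,vdD}: quantifier elimination, cylindrical cell decomposition, generic smoothness of semialgebraic maps, and the piecewise monotonicity of semialgebraic functions of one variable.

\subsection{The jump set}

Choose a nonzero square-free polynomial off whose zero set $K$ is locally constant. Write it as $g_0(x)g_1(y)h(x,y)$, where every irreducible factor of $h$ involves both $x$ and $y$. Removing the zeros of $g_0$ from $U$ and those of $g_1$ from $V$ affects neither $\M(K)$ nor the staircase property. So we assume that $K$ is locally constant on $\{h\ne0\}$.

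Let $\Sigma$ be the set of zeros of $h$ at which $\nabla_xh=0$ or $\nabla_yh=0$. Near any other zero of $h$ in $U\times V$, the kernel takes one value on $\{h>0\}$ and one on $\{h<0\}$. The \emph{jump set} $\Gamma$ consists of those zeros outside $\Sigma$ at which the two values differ. It is a smooth semialgebraic hypersurface, relatively open in $\{h=0\}$.

\begin{Fact}\label{fact}
We have $\dim\Sigma\le d+e-2$. On every connected open subset of $U\times V$ that misses $\Gamma$, the kernel is constant almost everywhere.
\end{Fact}

\begin{proof}
Since $h$ is square-free and each irreducible factor involves $x$, no such factor divides all components of $\nabla_xh$. The same holds for $\nabla_yh$. This gives the dimension bound.

Removing $\Sigma$ therefore leaves a connected open set connected. If that set misses $\Gamma$, then $K$ is constant almost everywhere near each remaining point.
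\end{proof}

\subsection{Two normal directions give ladders}

\begin{lemma}\label{two}
Suppose that $(x,y),(x,y')\in\Gamma$ and that $\nabla_xh(x,y)$ and $\nabla_xh(x,y')$ are linearly independent. Then $\M(K)$ contains an $L$-ladder for every $L$. The same holds with the roles of $x$ and $y$ exchanged.
\end{lemma}

\begin{proof}
Choose $\xi,\xi'\in\R^d$ dual to the two gradients. Choose $\eta,\eta'\in\R^e$ with
$$\nabla_yh(x,y)\cdot\eta=\nabla_yh(x,y')\cdot\eta'=-1.$$
For $\tilde x=x+\epsilon(P\xi+P'\xi')$ we have
\begin{align*}
h(\tilde x,\,y+\epsilon Q\eta)&=\epsilon(P-Q)+O(\epsilon^2),\\
h(\tilde x,\,y'+\epsilon Q\eta')&=\epsilon(P'-Q)+O(\epsilon^2).
\end{align*}
For the row label $(a,s)$, let $P-s$ be the even member of $\{a-1,a\}$, and let $P'-s$ be the odd member. For the column label $(b,t)$, put $Q=b+t$. Use the point $y+\epsilon Q\eta$ if $b$ is even, and $y'+\epsilon Q\eta'$ if $b$ is odd.

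Given finite lists of labels, take $\epsilon>0$ small enough. If $b\in\{a-1,a\}$, then $h$ has the sign of $s-t$. Otherwise $h$ is nonzero, with a sign depending only on $a$ and $b$. Since $K$ jumps at both $(x,y)$ and $(x,y')$, this is a ladder.

For the last assertion, transpose an $(L+1)$-ladder, drop the two ends of its path, and use $\chi(t<s)=1-\chi(s<t)$.
\end{proof}

For instance, Lemma~\ref{two} applies to $\sgn(1-\|x-y\|^2)$ for $d=e\ge2$, and to $\sgn\langle x,y\rangle$ for $d=e\ge3$.

\subsection{One normal direction gives a kernel in two variables}

\begin{lemma}\label{reduce}
Suppose that neither form of Lemma~\ref{two} applies. Then there is a kernel $K'$ with $d=e=1$ such that $\M(K')=\M(K)$, and such that $K$ is a staircase kernel whenever $K'$ is.
\end{lemma}

\begin{proof}
Let $U_\Gamma$ be the projection of $\Gamma$ to $U$. Since $\nabla_yh\ne0$ on $\Gamma$, the set $U_\Gamma$ is open, and locally on it we can choose $y$ smoothly in $x$ with $(x,y)\in\Gamma$. By hypothesis, the hyperplane
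$$H(x)=\nabla_xh(x,y)^\perp$$
does not depend on this choice. So $H$ is a smooth hyperplane field on $U_\Gamma$. Each slice $\Gamma_y=\{x:(x,y)\in\Gamma\}$ is a hypersurface everywhere tangent to $H$. By uniqueness of integral manifolds, two slices through the same point coincide near it.

We next construct a semialgebraic function that is locally constant along the slices. For $(x,y)\in\Gamma$, exactly one irreducible factor of the polynomial $h(\cdot,y)$ vanishes at $x$, because $\nabla_xh\ne0$. Call it $q_x$, normalized so that its first nonzero coefficient, in a fixed order of monomials, is $1$. Near $x$ its zero set is $\Gamma_y$.

Two irreducible polynomials that vanish on a common set of dimension $d-1$ are proportional. Hence $q_x$ does not depend on $y$, and it is locally constant along slices. Its degree is bounded, and its coefficients are semialgebraic functions of $x$. The map $x\mapsto q_x$ is not constant on any nonempty open set, since $q_x(x)=0$.

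Up to a set of lower dimension, we can therefore split $U_\Gamma$ into finitely many open semialgebraic pieces, on each of which some coefficient $\phi(x)$ of $q_x$ is $C^1$ with $d\phi\ne0$. On these pieces $\ker d\phi=H$. On the interior of $U\setminus U_\Gamma$, let $\phi$ be the first coordinate of $x$.

Take a cylindrical cell decomposition of the graph $\{(\phi(x),x)\}$ over each piece, with $\phi(x)$ as first coordinate, and keep the cells of dimension $d$. This refines the pieces so that $\phi$ has connected fibers on each. After composing $\phi$ with semialgebraic diffeomorphisms, we may assume that different pieces have disjoint images.

We have obtained a surjective semialgebraic submersion $\phi:U^0\to I$ with connected fibers. Here $U^0$ is open and of full measure in $U$, and $I$ is a finite union of open intervals. Construct $\psi:V^0\to J$ in the same way.

At a point of $\Gamma\cap(U^0\times V^0)$, the tangent space of $\Gamma$ is given by an equation $\lambda\,d\phi+\mu\,d\psi=0$ with $\lambda\mu\ne0$. So the restriction of $(\phi,\psi)$ to $\Gamma$ has rank one. The closure $Z$ of its image is thus a semialgebraic set of dimension at most one.

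Let $O$ be a connected component of $(I\times J)\setminus Z$. The map $(\phi,\psi)$ is an open surjection with connected fibers, so the preimage of $O$ is connected. It misses $\Gamma$, and by Fact~\ref{fact} the kernel $K$ is constant almost everywhere on it. Define $K'$ to be this constant on $O$, and give it any fixed value of $K$ on $Z$. Then $K'$ is a kernel on $I\times J$, and
$$K(x,y)=K'(\phi(x),\psi(y))\quad\text{for almost all }(x,y).$$
Under a surjective submersion, a set has positive measure if and only if its preimage does. Both assertions follow.
\end{proof}

\subsection{Kernels in two variables}

Now let $d=e=1$. Regard $\Gamma$ as the edge set of a bipartite graph, the \emph{jump graph}, on the disjoint union of $U$ and $V$. Since $h$ has no factor in one variable alone, every vertex has degree at most $\deg h$. By Fact~\ref{fact}, the set $\Sigma$ is finite.

\begin{lemma}\label{plane}
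If there is an $N$ such that all but countably many vertices lie in components with at most $N$ vertices, then $K$ is a staircase kernel. Otherwise $\M(K)$ contains an $L$-ladder for every $L$.
\end{lemma}

\begin{proof}
Suppose that $N$ exists. The set of vertices lying in components of size at most $N$ is semialgebraic, so its countable complement is finite. For such a vertex $z$, let $\tau(z)$ be the least real number that occurs as a vertex of its component. The function $\tau$ is semialgebraic and finite-to-one, and it takes equal values at the two ends of an edge.

Remove finitely many points, so that $U$ and $V$ split into intervals on which $\tau$ is defined, continuous and strictly monotone. Use these intervals as colors. In a product of two of them, the sets $\{\tau(x)>\tau(y)\}$ and $\{\tau(x)<\tau(y)\}$ are open and miss $\Gamma$. Each is convex in the coordinates $(\tau(x),\tau(y))$. By Fact~\ref{fact}, $K$ is constant almost everywhere on each. So $K$ is a staircase kernel, with $\alpha=\tau|_U$ and $\beta=\tau|_V$.

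Suppose that no such $N$ exists. Only countably many vertices lie in components that contain a coordinate of a point of $\Sigma$. Hence the other components have unbounded size. As the degrees are bounded, they contain arbitrarily long shortest paths, and shortest paths are induced. Take an induced path
$$y_0,\ x_1,\ y_1,\ \ldots,\ x_L,\ y_L$$
in such a component.

If $b\notin\{a-1,a\}$, then $(x_a,y_b)\notin\Gamma\cup\Sigma$. So $K$ equals a constant $C_{a,b}$ almost everywhere near this pair.

If $b\in\{a-1,a\}$, then near $(x_a,y_b)$ the curve $h=0$ is the graph of a diffeomorphism. Start with the local coordinate $y-y_0$ at $y_0$, and transport it along the path by these diffeomorphisms. This gives local coordinates $s$ at each $x_a$ and $t$ at each $y_b$ in which, near every edge of the path, the curve is $s=t$. There, for $s\ne t$,
$$K=C_{a,b}+c_{a,b}\,\chi(s<t)\quad\text{with }c_{a,b}\ne0.$$

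Given row labels $(a_i,s_i)$ and column labels $(b_j,t_j)$, place points near $x_{a_i}$ and $y_{b_j}$ with local coordinates $\epsilon s_i$ and $\epsilon t_j$, where $\epsilon>0$ is small. Almost every configuration close to this one produces the matrix \eqref{ladder}. So that matrix belongs to $\M(K)$.
\end{proof}

\begin{proof}[{\bf Proofs of Theorems~\ref{structure} and \ref{main}(ii)}]
Suppose that $K$ is not a staircase kernel. If Lemma~\ref{two} applies, it provides the ladders. Otherwise the kernel $K'$ of Lemma~\ref{reduce} is not a staircase kernel either, and Lemma~\ref{plane} provides ladders in $\M(K')=\M(K)$. Theorem~\ref{ladderhard} now gives Theorem~\ref{main}(ii).
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{curve}}]
Take $h=g$. The sign of $g$ changes across every zero outside $\Sigma$, so $\Gamma=\{g=0\}\setminus\Sigma$. Only countably many points have orbits that meet $\Sigma$, and every other orbit is the edge set of a component of the jump graph. The set of points with orbit size greater than $N$ is semialgebraic, so it is finite whenever it is countable. The hypothesis on orbits is therefore equivalent to the condition in Lemma~\ref{plane}. Apply Theorem~\ref{main}(i) or Theorem~\ref{ladderhard}, according as it holds or fails.
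\end{proof}

\section{Concluding remarks}

No advice is needed when the arrays of an $L$-ladder can be computed in time polynomial in $L$. This covers Lemma~\ref{two} and Example~\ref{band}, where the hardness holds under ordinary Turing reductions. We have not removed the advice in general, even for kernels with rational coefficients. The difficulty is that locating a long path in the jump graph may require very high precision.

The reduction is also quantitatively efficient. With $p=3$ it turns a $(0,1)$-matrix with $m$ ones into a single skew Ferrers board of order $O(m^2)$. Dell, Husfeldt, Marx, Taslaman and Wahl\'en \cite[proof of Theorem~1.3(iii)]{DHMTW} show that the permanent modulo $3$ cannot be computed in time $\exp(o(m))$ under the randomized exponential time hypothesis. Under that hypothesis, therefore, permanents of skew Ferrers boards of order $n$ cannot be computed in time $\exp(o(\sqrt n))$.

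For $d=e=1$, the proof uses polynomials only to describe the discontinuities of $K$. Outside finitely many horizontal and vertical lines, they form finitely many strictly monotone arcs. This description, and the rest of the proof of Lemma~\ref{plane}, remain valid in any o-minimal expansion of the real field \cite{vdD}. So the dichotomy in two variables also covers signs of functions built from exponentials, logarithms, and sines and cosines of bounded arguments.

Theorem~\ref{main} concerns all points in general position. It does not exclude closed formulas at special points, such as the equally spaced points of \cite{FLS}. Is there a kernel that is not a staircase kernel, but whose permanents at the points $j/n$ are given by a classical sequence? It would also be desirable to extend the dichotomy to hafnians, which would classify the counting of perfect matchings in semialgebraic classes of nonbipartite graphs.

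\end{document}
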